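\documentclass[12pt]{amsart}
\calclayout
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{claim}{Claim}
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{defin}[claim]{Definition}
\newtheorem{corollary}[claim]{Corollary}
\newtheorem{example}[claim]{Example}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\taunew}{\tau^{NEW}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Absolute Whitehead Torsion and Stiefel-Whitney Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the whole of the absolute Whitehead torsion of a finite oriented $n$-dimensional Poincar\'e complex in terms of classical invariants. The component in the first homology group is dual to $w_{n-1}$ for $n$ odd, and to the integral class $W_{n-1}$ for $n$ even. In even dimensions it vanishes for topological manifolds, but not for all Poincar\'e complexes once $n\geq 6$. We also prove the conjecture of Klaus and Teichner that the signature of a Poincar\'e fibration is multiplicative mod 8 if the monodromy is trivial mod 2.
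\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a connected finite oriented $n$-dimensional Poincar\'e complex with fundamental group $\pi$. The Whitehead torsion of Poincar\'e duality gives a homotopy invariant
\[\tau(X)\in\widehat H^n(\Z_2;Wh(\pi)),\]
which is zero for closed manifolds. Korzeniewski \cite{ak} lifted it to the absolute torsion
\[\taunew(X)\in\widehat H^n(\Z_2;K_1(\Z[\pi])).\]
Since $K_1(\Z[\pi])=\Z_2\oplus H_1(X)\oplus Wh(\pi)$, the lift contains two new pieces of information, a \emph{sign term} $s(X)$ and a \emph{homology term} $h(X)$. In \cite[Proposition 37]{ak} the sign term is expressed through the signature, the Euler characteristic and the semi-characteristic. The homology term is not determined there.

The earlier results on the homology term concern triangulated manifolds. Hambleton, Korzeniewski and Ranicki \cite[\S3]{hkr} showed that $h(M)$ is divisible by 2 for an even-dimensional $PL$ manifold $M$. Farber and Turaev \cite{ft} measured the failure of self-duality of the refined Reidemeister torsion of an odd-dimensional $PL$ manifold by the characteristic class of an Euler structure. This class reduces mod 2 to the dual of $w_{n-1}$, by the combinatorial formula of \cite{halperin}. That method depends on dual cells, which a Poincar\'e complex does not have.

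The first aim of this paper is to finish the identification of $\taunew(X)$ for every $X$ as above. In section \ref{s:components} we state the formula
\[h(X)=\begin{cases}W_{n-1}(X)\cap[X]&n\text{ even,}\\ w_{n-1}(X)\cap[X]&n\text{ odd}\end{cases}\]
(Theorem \ref{t:main}). It is proved in sections \ref{s:trace} and \ref{s:homology}, by writing both sides as the same trace.

Massey \cite{massey} proved that $W_{n-1}=0$ for closed orientable smooth manifolds of even dimension $n$. In sections \ref{s:manifolds} and \ref{s:examples} we find how far this extends (Theorem \ref{t:even}). For $n$ even, $h(X)$ vanishes for topological manifolds and always lies in $4H_1(X)$. In every even dimension $n\geq6$ there is a Poincar\'e complex with $\tau(X)=0$ and $h(X)\notin 8H_1(X)$. So Massey's theorem fails for Poincar\'e complexes, and the absolute torsion detects complexes which are not homotopy equivalent to manifolds although their Whitehead torsion vanishes.

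The second aim is to refine the main application of the sign term. This is the congruence $\sigma(E)\equiv\sigma(F)\sigma(B)$ mod 4 for a fibre bundle $F\to E\to B$, proved in \cite{hkr} and extended to Poincar\'e fibrations by Randal-Williams \cite{rw}. Klaus and Teichner conjectured that the congruence holds mod 8 if $\pi_1(B)$ acts trivially on the middle mod 2 cohomology of $F$; see \cite{hkr} and \cite{rovithesis}. Korzeniewski \cite{akthesis} proposed a proof for $\dim F\equiv0$ mod 4, using Pontryagin squares and double covers. Rovi \cite{rovithesis,rovi} found a gap in it, and proved the congruence for actions which are trivial mod 4. In section \ref{s:eight} we prove the conjecture (Theorem \ref{t:kt}). We keep the Pontryagin squares and double covers. The new step, as for the homology term, is an exact calculation of the first order effect of the monodromy.

\tableofcontents

\section{The components of the absolute torsion.}\label{s:components}

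We write $\Z_m=\Z/m\Z$, and $\Z_{(2)}$ for the integers localized at 2. Until section \ref{s:eight}, $X$ is a connected finite oriented Poincar\'e complex of dimension $n\geq1$. Its Wu classes are defined by $\la v_iu,[X]\ra=\la\Sq^iu,[X]\ra$, and $v_i=0$ for $i$ odd. Its Stiefel-Whitney classes are given by $w=\Sq(v)$, and $W_{i+1}\in H^{i+1}(X;\Z)$ is the Bockstein of $w_i$.

The invariant $\taunew(X)$ is the class of the absolute torsion of the duality map $C(\widetilde X)^{n-*}\to C(\widetilde X)$ in
\[\widehat H^n(\Z_2;K_1(\Z[\pi]))=\{x\mid x=(-1)^nx^*\}/\{x+(-1)^nx^*\}.\]
We need the following facts from \cite{ak}. The absolute torsion is natural under change of rings. It agrees with the usual torsion up to a multiple of $\tau(-1)$. A homotopy equivalence of symmetric Poincar\'e complexes changes it by an element $x+(-1)^nx^*$ \cite[Proposition 26]{ak}.

\begin{defin}
Let $I\subset\Z[\pi]$ be the augmentation ideal. The ring $\Z[\pi]/I^2=\Z\oplus H_1(X)$ is commutative, with $g\in\pi$ mapping to $1+[g]$. For $x\in K_1(\Z[\pi])$ we define $s(x)\in\Z_2$ and $h(x)\in H_1(X)$ by
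\[\det(x)=(-1)^{s(x)}(1+h(x))\in\Z[\pi]/I^2.\]
\end{defin}

The homomorphism $(s,h)$ is left inverse to $\{\pm1\}\times H_1(X)\to K_1(\Z[\pi])$, and $s(x^*)=s(x)$, $h(x^*)=-h(x)$. Hence
\[K_1(\Z[\pi])=\Z_2\oplus H_1(X)\oplus Wh(\pi)\]
as groups with involution, and $\taunew(X)=(s(X),h(X),\tau(X))$. For $n$ even, $h(X)$ is an element of $H_1(X)$ of order at most 2. For $n$ odd, it is an element of $H_1(X)/2H_1(X)=H_1(X;\Z_2)$. By \cite[Proposition 37]{ak}, the sign term is
\begin{equation}\label{e:sign}
s(X)=\begin{cases}\frac12\big(\sigma(X)-(2k+1)\chi(X)\big)&n=4k,\\ \chi_{1/2}(X;\Q)&n=4k+1,\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{theorem}\label{t:main}
The homology term of the absolute torsion of $X$ is as follows.
\begin{enumerate}
\item If $n$ is even then $h(X)=W_{n-1}(X)\cap[X]\in H_1(X;\Z)$.
\item If $n$ is odd then $h(X)=w_{n-1}(X)\cap[X]\in H_1(X;\Z_2)$.
\end{enumerate}
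\end{theorem}

The proof occupies the next two sections.

\section{A trace formula for Stiefel-Whitney classes.}\label{s:trace}

\subsection{A minimal model.}
Fix a power $m\geq2$ of 2 and a class $\alpha\in H^1(X;\Z_m)$. Let
\[R=\Z_{(2)}[t]/(t^m-1),\]
a local ring with residue field $\Z_2$. Let $S$ be the singular chain complex, with $\Z_{(2)}$ coefficients, of the $m$-fold cover of $X$ classified by $\alpha$. This is a free $R$-module complex, and $\bar S=S/(t-1)S$ is the singular chain complex of $X$.

Since $R$ is local there is a chain equivalence $q:S\to P$, where $P$ is a finite free complex whose differential is zero modulo the maximal ideal. Put $C=P/(t-1)P$, so that $C\otimes\Z_2=H_*(X;\Z_2)$.

Tensor products are over $\Z_{(2)}$, with the Koszul signs, and $T$ is the interchange of factors. Steenrod's natural diagonal approximations, followed by $q\otimes q$, give maps $\Delta_s:S\to P\otimes P$ of degree $s\geq0$ such that
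\begin{equation}\label{e:delta}
\partial\Delta_s-(-1)^s\Delta_s\partial=(1+(-1)^sT)\Delta_{s-1},\qquad \Delta_st=(t\otimes t)\Delta_s,
\end{equation}
where $\Delta_{-1}=0$. They induce maps $\bar\Delta_s:\bar S\to C\otimes C$.

Choose $z\in S_n$ whose image $\bar z\in\bar S_n$ is a fundamental cycle. The images of the $\Delta_sz$ in $(P\otimes P)/(t\otimes t-1)$ form the symmetric Poincar\'e structure of $X$ over $R$, as in \cite{ranicki}. The duality map $P^{n-*}\to P$ is a chain equivalence. Modulo the maximal ideal both differentials vanish, so it is an isomorphism by Nakayama's lemma. Put $\phi_s=\bar\Delta_s\bar z$. Then
\[\partial\phi_0=0,\qquad\partial\phi_1=(1-T)\phi_0,\qquad\partial\phi_2=(1+T)\phi_1.\]

\subsection{The trace pairing.}
We identify $(C\otimes C)_{n+i}$ with the degree $i$ part of the complex $N=\mathrm{Hom}(C^{n-*},C)$. Koszul signs are used for the dual complex too; this differs from the convention of \cite{ak} by changing the signs of basis elements, which has no effect on $h$. An operator $f\otimes1$ becomes composition with $f$ on the left, and $T$ becomes transposition. Transposition is defined on all maps between the complexes $C$ and $C^{n-*}$, and satisfies
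\[T^2=1,\qquad T(xy)=(-1)^{|x||y|}\,T(y)\,T(x).\]
Write $\str(f)=\sum(-1)^r\tr(f_r)$ for an endomorphism $f$ of degree 0, and $\str(f)=0$ in other degrees. Then
\[\str(\partial f)=0,\qquad\str(xy)=(-1)^{|x||y|}\str(yx),\qquad\str(Tf)=(-1)^n\str(f),\]
the last because transposition exchanges degrees $r$ and $n-r$.

\begin{defin}
For $x,y\in N$ let
\[(x,y)=\str\big(\phi_0^{-1}\,x\,(T\phi_0)^{-1}\,y\big).\]
We use the same notation after reduction mod $m$ or mod $2$.
\end{defin}

\begin{lemma}\label{l:pairing}
The pairing has the following properties.
\begin{enumerate}
\item $(\phi_0,\partial y)=0$, $\;(\phi_1,\partial y)=((1-T)\phi_0,y)$, $\;(\phi_2,\partial y)=-((1+T)\phi_1,y)$.
\item $(Tx,Ty)=(-1)^n(x,y)$.
\item $(T\phi_0,y)=\str(\phi_0^{-1}y)$.
\item $(\phi_0,a\phi_1)+(\phi_1,a\phi_0)=0$ for any endomorphism $a$ of $C\otimes\Z_m$ of degree $-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
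Put $g=\phi_0^{-1}$, so that $Tg=(T\phi_0)^{-1}$. Both are chain maps, so $(\partial x,y)+(-1)^{|x|}(x,\partial y)=0$. This gives part 1. For part 2,
\begin{align*}
(-1)^n(x,y)&=(-1)^{|x||y|}\,\str\big((Ty)\,g\,(Tx)\,(Tg)\big)\\
&=\str\big(g\,(Tx)\,(Tg)\,(Ty)\big).
\end{align*}
Part 3 is immediate. In part 4 the two terms are $\str((Tg)a\phi_1)$ and $\str(\phi_1(Tg)a)$. They cancel, since $\phi_1$ and $(Tg)a$ have odd degree.
\end{proof}

\subsection{Cocycles for $w_{n-1}$ and $W_{n-1}$.}
Define cochains $e_s:\bar S_{n-s}\to\Z_{(2)}$, for $s=1,2$, by
\begin{align*}
e_1(c)&=(\phi_0,\bar\Delta_1c)-(\phi_1,\bar\Delta_0c),\\
e_2(c)&=(\phi_0,\bar\Delta_2c)+(\phi_1,\bar\Delta_1c)-(\phi_2,\bar\Delta_0c).
\end{align*}

\begin{lemma}\label{l:cocycles}
\begin{enumerate}
\item The mod $2$ reduction of $e_s$ is a cocycle representing $w_{n-s}(X)$.
\item If $n$ is even then $e_1$ is a cocycle representing the image of $W_{n-1}(X)$ in $H^{n-1}(X;\Z_{(2)})$.
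\end{enumerate}
\end{lemma}

\begin{proof}
For part 1 we work mod 2. The differential of $N$ is then zero, the elements of $N$ are bilinear forms on $H^*(X;\Z_2)$, and the $\phi_i$ are symmetric. By \eqref{e:delta}, $\bar\Delta_j\partial b=(1+T)\bar\Delta_{j-1}b$, which pairs to zero with every $\phi_i$. So $e_s$ is a cocycle. Also by \eqref{e:delta}, $\bar\Delta_jc$ is symmetric if $c$ is a mod 2 cycle.

For a symmetric form $x$ the function $u\mapsto x(u,u)$ is linear, so it is given by a class $x^\flat\in H_*(X;\Z_2)$. Symmetric matrices over $\Z_2$ satisfy $\tr(AB)=\sum A_{ii}B_{ii}$. Applying this to $\phi_0^{-1}x\phi_0^{-1}$ and $y$, we find for symmetric $x,y$ that
\[(x,y)=\la\phi_0^{-1}(x^\flat),y^\flat\ra.\]

Let $c$ be a cycle of dimension $2p-j$. By the definition of the Steenrod squares,
\[\la u,(\bar\Delta_jc)^\flat\ra=\la\Sq^{p-j}u,c\ra\qquad(u\in H^p(X;\Z_2)).\]
Taking $c=\bar z$ shows that $\phi_0^{-1}(\phi_i^\flat)=v_{(n-i)/2}$, which is read as zero if $n-i$ is odd. Hence for a cycle $c$ of dimension $n-s$,
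\[e_s(c)=\sum_{i+j=s}(\phi_i,\bar\Delta_jc)=\sum_{(n-s)/2\leq p\leq n/2}\la\Sq^{n-s-p}v_p,c\ra.\]
The terms $\Sq^{n-s-p}v_p$ with $p$ outside this range vanish, so the sum is $\la w_{n-s},c\ra$.

For part 2 let $b\in\bar S_{n-1}$. By \eqref{e:delta} and parts 1 and 2 of Lemma \ref{l:pairing},
\begin{align*}
(\phi_0,\bar\Delta_2\partial b)&=-((1+T)\phi_0,\bar\Delta_1b),\\
(\phi_1,\bar\Delta_1\partial b)&=-((1-T)\phi_0,\bar\Delta_1b)+((1-T)\phi_1,\bar\Delta_0b),\\
-(\phi_2,\bar\Delta_0\partial b)&=((1+T)\phi_1,\bar\Delta_0b).
\end{align*}
Adding gives $e_2(\partial b)=-2e_1(b)$. So $e_1$ is a cocycle representing the Bockstein of the mod 2 class of $e_2$, and this class is $w_{n-2}$.
\end{proof}

\section{Identifying the homology term.}\label{s:homology}

We keep the notation of section \ref{s:trace}, and take $m=2$ if $n$ is odd.

\begin{lemma}\label{l:first}
$\alpha(h(X))=\la e_1,\alpha\cap[X]\ra\in\Z_m$.
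\end{lemma}

\begin{proof}
Both sides have order at most 2, so overall signs may be ignored. Put $\varepsilon=t-1$. Then $R/(\varepsilon^2)=\Z_{(2)}\oplus\Z_m\varepsilon$, and the involution sends $\varepsilon$ to $-\varepsilon$. Choose a basis of $P$. Modulo $\varepsilon^2$ the differential of $P$ is $d+\varepsilon a$, where $d$ is the differential of $C$ and $a$ is an endomorphism of $C\otimes\Z_m$ of degree $-1$.

In $P\otimes P$ put $\varepsilon_1=\varepsilon\otimes1$ and $\varepsilon_2=1\otimes\varepsilon$, and work modulo the ideal $(\varepsilon_1,\varepsilon_2)^2$. Then $t\otimes t-1=\varepsilon_1+\varepsilon_2$, and $T$ exchanges $\varepsilon_1$ and $\varepsilon_2$. Write
\[\Delta_sz=\phi_s+\varepsilon_1\psi_s'+\varepsilon_2\psi_s''\qquad(\psi_s',\psi_s''\in N\otimes\Z_m).\]

Setting $\varepsilon_1=-\varepsilon_2=\varepsilon$, we see that the duality isomorphism of $P$ is $\phi_0+\varepsilon(\psi_0'-\psi_0'')$ modulo $\varepsilon^2$. The alternating product of its determinants is a unit of $\Z_{(2)}$ times
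\[1+\varepsilon\,\str\big(\phi_0^{-1}(\psi_0'-\psi_0'')\big).\]
An element $x+(-1)^nx^*$ of $K_1(R)$ contributes nothing to the coefficient of $\varepsilon$, because $n$ is even or $m=2$. So $P$ may be used to compute $\alpha(h(X))$, and by part 3 of Lemma \ref{l:pairing},
\begin{equation}\label{e:h}
\alpha(h(X))=(T\phi_0,\psi_0'-\psi_0'').
\end{equation}

Since $\bar z$ is a cycle, $\partial z=(t-1)b$ for some $b\in S_{n-1}$. The image $c$ of $b$ in $\bar S\otimes\Z_m$ is a cycle. Its class is the image of $[X]$ under the connecting map of the sequence of local systems
\[0\to\Z_m\to R/(\varepsilon^2)\to\Z_{(2)}\to0,\]
which is $\pm\alpha\cap[X]$. By equivariance, $\Delta_s\partial z=(\varepsilon_1+\varepsilon_2)\bar\Delta_sc$.

Apply \eqref{e:delta} to $z$ for $s=0,1$, and take the coefficients of $\varepsilon_1$:
\[\bar\Delta_0c=a\phi_0+\partial\psi_0',\qquad \bar\Delta_1c=\psi_0'-T\psi_0''-a\phi_1-\partial\psi_1'.\]
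Substitute these in $e_1(c)$. The two terms containing $a$ cancel, by part 4 of Lemma \ref{l:pairing}. Parts 1 and 2 of that lemma then give
\begin{align*}
e_1(c)&=(\phi_0,\psi_0')-(\phi_0,T\psi_0'')-((1-T)\phi_0,\psi_0')\\
&=(T\phi_0,\psi_0'-(-1)^n\psi_0'').
\end{align*}
As $n$ is even or $m=2$, this agrees with \eqref{e:h}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Lemmas \ref{l:cocycles} and \ref{l:first}, the two sides of the formula take the same value under every homomorphism $\alpha:H_1(X)\to\Z_m$. For $n$ even, $m$ is any power of 2, and such homomorphisms separate the elements of order at most 2 in the finitely generated group $H_1(X)$. For $n$ odd, $m=2$, and they separate the elements of $H_1(X;\Z_2)$.
\end{proof}

\section{Applications to manifolds.}\label{s:manifolds}

\begin{theorem}\label{t:even}
Let $n$ be even.
\begin{enumerate}
\item If $n\leq4$, or if the Spivak fibration of $X$ reduces to a topological bundle, then $h(X)=0$.
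\item In all cases $h(X)\in4H_1(X)$.
\item If $n\geq6$ there is an $X$ with $\tau(X)=0$ and $h(X)\notin8H_1(X)$.
\end{enumerate}
\end{theorem}

As a consequence we obtain the absolute torsion of all closed oriented manifolds.

\begin{corollary}\label{c:manifolds}
Let $M$ be a closed connected oriented topological $n$-manifold.
\begin{enumerate}
\item If $n=4k$ then $\taunew(M)=\frac12(\sigma(M)-(2k+1)\chi(M))\,\tau(-1)$.
\item If $n=4k+1$ then $\taunew(M)=\chi_{1/2}(M;\Q)\,\tau(-1)+\tau(g)$, where $g\in\pi_1(M)$ is any element whose mod $2$ homology class is dual to $w_{4k}(M)$.
\item Otherwise $\taunew(M)=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $\tau(M)=0$; see \cite[\S10]{fls}. For $n$ odd, $w_{n-1}=v_{(n-1)/2}^2$, which vanishes if $n\equiv3$ mod 4. Now combine \eqref{e:sign} with Theorems \ref{t:main} and \ref{t:even}.
\end{proof}

\begin{example}
Let $M$ be the mapping torus of the identity or of complex conjugation on $\CP^2$, and let $g$ generate $\pi_1(M)$. In both cases $w_4$ is dual to $g$. The semi-characteristics are $1$ and $0$, so the torsions are $\tau(-g)$ and $\tau(g)$. This agrees with the direct calculations in \cite[\S8]{ak}.
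\end{example}

\begin{lemma}\label{l:number}
Let $n$ be even, $m$ a power of $2$, and $\alpha\in H^1(X;\Z_m)$. Let $y$ be the mod $2$ reduction of the Bockstein $\beta\alpha\in H^2(X;\Z)$. Then
\[\alpha(h(X))=\frac m2\,\la y\,w_{n-2},[X]\ra=\frac m2\sum_{i\geq0}\big\la y^{2^i}v_{n/2-2^i}^2,[X]\big\ra.\]
\end{lemma}

\begin{proof}
Lift $\alpha$ and $w_{n-2}$ to integral cochains, with coboundaries $m\beta\alpha$ and $2W_{n-1}$. The coboundary of their product vanishes on $[X]$. With Theorem \ref{t:main} this gives the first equality.

Since $\Sq(y)=y+y^2$, the class $y'=\sum_{i\geq0}y^{2^i}$ satisfies $\Sq(y')=y$. Hence
\[\la yw,[X]\ra=\la\Sq(y'v),[X]\ra=\la y'v^2,[X]\ra.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:even}, parts 1 and 2]
We use two known lifts of the square $v^2$ of the total Wu class. For oriented topological bundles it is the reduction of the Morgan--Sullivan class in $H^{4*}(BSTOP;\Z_{(2)})$ \cite{ms}. For oriented spherical fibrations it is the reduction of the Brumfiel--Morgan class in $H^{4*}(BSG;\Z_8)$ \cite{bm}.

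Suppose that $v^2$ is the reduction of a class $\ell$ with coefficients in $\Lambda=\Z_{(2)}$ or $\Z_8$. Each term of the sum in Lemma \ref{l:number} is the reduction of a number
\[\la(\beta\alpha)^{2^i}\ell,[X]\ra\in\Lambda,\]
and this number is killed by $m$. For $\Lambda=\Z_{(2)}$ it is therefore zero, so $h(X)=0$ when there is a topological reduction. For $\Lambda=\Z_8$ and $m=4$ it is even. Thus every homomorphism $H_1(X)\to\Z_4$ kills $h(X)$, which is part 2.

If $n\leq4$, the only term which can contribute is $y^{n/2}$. It is the reduction of a torsion class in $H^n(X;\Z)=\Z$, so it vanishes.
\end{proof}

\section{Poincar\'e complexes with non-trivial homology term.}\label{s:examples}

In this section we prove part 3 of Theorem \ref{t:even}. By Lemma \ref{l:number} it is enough to find $X$ with $\tau(X)=0$, and $\alpha\in H^1(X;\Z_8)$ with $\la yw_{n-2},[X]\ra\neq0$. Both properties are preserved on multiplying by $\CP^2$. So we may take $n=2j+4$ with $j=1$ or $2$. In these dimensions Lemma \ref{l:number} reads
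\begin{equation}\label{e:target}
\la yw_{n-2},[X]\ra=\la y^jw_2^2,[X]\ra,
\end{equation}
since $v_1=v_3=0$, $v_2=w_2$, and $y^4=0$.

\subsection{The first half.}
Let $L=S^1$ if $j=1$, and let $L$ be the lens space $S^3/\Z_8$ if $j=2$. Map $L$ to $B\Z_8$ so as to generate
\[\Omega_{2j-1}(B\Z_8)=H_{2j-1}(B\Z_8)=\Z_8.\]
Choose a connected oriented manifold $A$ over $B\Z_8$ whose boundary is 8 copies of $L$. Identifying these copies gives a space $\widehat A$ over $B\Z_8$ with a fundamental class mod 8. The Bockstein of this class is $[L]$, so its image generates $H_{2j}(B\Z_8;\Z_8)$. Hence
\begin{equation}\label{e:ahat}
\la y^j,[\widehat A]\ra=1\in\Z_2.
\end{equation}

We recall some facts about topological 4-manifolds \cite{fq}. Their oriented bordism classes are determined by the signature and the Kirby--Siebenmann invariant. There is a closed simply-connected spin manifold $Q$ of signature 8, and there is a manifold $*\CP^2$ homotopy equivalent to $\CP^2$, both with non-zero Kirby--Siebenmann invariant.

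It follows that $Q$ is cobordant to $7\CP^2\sqcup*\CP^2$. Attach to a cobordism the mapping cylinder of a homotopy equivalence $*\CP^2\to\CP^2$. This gives a Poincar\'e cobordism $U$ from $8\CP^2$ to $Q$. Put
\[Y=(A\times\CP^2)\cup(L\times U),\qquad\partial Y=L\times Q.\]
The projections to $A$ and $L$ define a map $Y\to\widehat A\to B\Z_8$.

\subsection{The second half.}
The complement of a disc in $Q$ is homotopy equivalent to a wedge of 2-spheres, and $w_2(Q)=0$, so the stable normal bundle is trivial there. Collapsing this complement gives a degree one normal map $Q\to S^4$, which is a homeomorphism over a disc $D^4$. Multiply by $L$ to obtain $L\times Q\to L\times S^4$.

If $j=2$, put $Z=L\times D^5$. If $j=1$, obtain $Z$ from $L\times D^5$ by attaching a 2-handle along a circle in $L\times D^4$ which winds 8 times around $L$. Frame it so that $Z$ is spin, and perform the same surgery on $L\times Q$. In both cases we have a degree one normal map onto $\partial Z$, and $\pi_1(\partial Z)=\Z_8$.

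The surgery obstruction of this map is zero. Indeed $L_5^s(\Z[\Z_8])=0$, and $L_7^s(\Z[\Z_8])=\Z_2$ is detected by the codimension one Arf invariant, that is by projection to $L_7^s(\Z[\Z_2])$ \cite[p.~227]{ht}. For $j=2$, the non-zero class in $H^1(L;\Z_2)$ has square zero. So $L$ bounds over $B\Z_2$, and therefore so does the normal map.

Topological surgery now gives a cobordism $V$ over $B\Z_8$ from $L\times Q$ to a manifold $M$, and a simple homotopy equivalence $f:M\to\partial Z$. For $j=1$ we include in $V$ the trace of the first surgery. Since $V$ has a degree one normal map to a spin manifold, $w_2(V)=0$. Define
\[X=Y\cup V\cup_fZ,\]
and let $\alpha$ be given by its map to $B\Z_8$. The space $X$ is made from compact manifolds by gluing along simple homotopy equivalences of boundary components. It is therefore a finite Poincar\'e complex up to homotopy, and $\tau(X)=0$ by the sum formula \cite[\S10]{fls}.

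\subsection{The characteristic number.}
We use mod 2 coefficients. The class $w_2(X)$ vanishes on $V$ and on $Z$. So its square lifts to
\[H^4(X,V\cup Z)=H^4(Y,\partial Y).\]
Since $H^{2j}(L)=0$, the class $y^j$ on $\widehat A$ lifts to $\bar y\in H^{2j}(\widehat A,L)=H^{2j}(A,\partial A)$. The pullback of $\bar y$ is a lift of $y^j$ to $H^{2j}(Y,L\times U)$. Excising first $V\cup Z$ and then $L\times U$, we obtain
\begin{align*}
\la y^jw_2^2,[X]\ra&=\la\bar y\,w_2(A\times\CP^2)^2,[A\times\CP^2,\partial]\ra\\
&=\la\bar y,[A,\partial A]\ra\,\la w_2^2,[\CP^2]\ra.
\end{align*}
This is 1, by \eqref{e:ahat}. In view of \eqref{e:target} we have $\alpha(h(X))=4\in\Z_8$, which completes the proof of Theorem \ref{t:even}.

\section{The signature of a fibration modulo 8.}\label{s:eight}

In this section Poincar\'e complexes need only be finitely dominated. A fibration of Poincar\'e complexes is \emph{oriented} if the base and fibre are oriented and fibre transport preserves the orientation.

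\begin{theorem}\label{t:kt}
Let $F\to E\to B$ be an oriented fibration of connected Poincar\'e complexes, with $\dim F=2l$. Put $H=H^l(F;\Z)/\mathrm{torsion}$. If $\pi_1(B)$ acts trivially on $H/2H$, then
\[\sigma(E)\equiv\sigma(F)\sigma(B)\pmod8.\]
\end{theorem}

The module $H/2H$ is a subquotient of $H^l(F;\Z_2)$, so this contains the conjecture of Klaus and Teichner.

We may assume that $\dim B=2k>0$ and $k\equiv l$ mod 2, since otherwise there is nothing to prove. Let $\lambda$ be the intersection form on $H$, which is unimodular and $(-1)^k$-symmetric. Cup product and $\lambda$ define a symmetric form on the twisted cohomology $H^k(B;H)$, with signature $\sigma(B;H)$. Meyer's theorem states that $\sigma(E)=\sigma(B;H)$; see \cite{meyer}, and \cite[\S2.4]{rw} for Poincar\'e complexes. For the trivial action this signature is $\sigma(F)\sigma(B)$. We shall compare the two for any such $(H,\lambda)$ on which $\pi_1(B)$ acts by isometries congruent to $1$ mod 2.

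\subsection{Pontryagin squares.}
Identify each fibre of the local system with $H$, using a path to the base point. Transport along the edge $(i,j)$ of a singular simplex is then an isometry
\[g_{ij}=1+2\gamma_{ij},\qquad g_{02}=g_{01}g_{12},\]
and $\gamma$ is a cocycle mod 2. On $H$-valued cochains of degree $k$, the twisted coboundary and cup product are
\begin{align*}
\delta_\gamma x&=\delta x+2\gamma\cup x,\\
(x\cup_\gamma x')(0,\dots,2k)&=\lambda\big(x(0,\dots,k),\,g_{0k}\,x'(k,\dots,2k)\big).
\end{align*}
The space $\VV=H^k(B;H/2H)=H^k(B;\Z_2)\otimes H$ and its non-singular intersection form $x\cdot x'$ do not depend on the action. The Pontryagin square $\PP_\gamma:\VV\to\Z_4$ is defined on an integral cochain $x$ with $\delta x\equiv0$ mod 2 by
\[\PP_\gamma(x)=\la x\cup_\gamma x+2\,x\cup_1(\tfrac12\delta_\gamma x),[B]\ra.\]
Here $\cup_1$ is formed using $\lambda$. It is needed only mod 2, where it is untwisted. The standard properties of the Pontryagin square are that
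\[\PP_\gamma(x+x')=\PP_\gamma(x)+\PP_\gamma(x')+2\,x\cdot x',\]
and that on the reduction of an integral class it is the self-intersection mod 4. We write $\PP_0$ for the square belonging to the trivial action.

The next lemma is Morita's theorem \cite{morita} with local coefficients (compare \cite{rovithesis}).

\begin{lemma}\label{l:morita}
$\sum_{x\in\VV}i^{\PP_\gamma(x)}=|\VV|^{1/2}\,e^{2\pi i\,\sigma(B;H)/8}$.
\end{lemma}

\begin{proof}
Let $\Lambda=H^k(B;H)/\mathrm{torsion}$, a unimodular lattice, and let $J\subset\VV$ consist of the reductions of torsion classes. Then $\PP_\gamma$ vanishes on $J$. By duality the torsion subgroups of $H^k(B;H)$ and $H^{k+1}(B;H)$ are isomorphic, so $\dim\VV=\mathrm{rank}\,\Lambda+2\dim J$. Hence $J^\perp$ consists of the reductions of all integral classes, and $J^\perp/J=\Lambda/2\Lambda$.

The cosets of $J$ outside $J^\perp$ contribute zero to the sum. It therefore remains to prove the formula for the function $x\cdot x$ mod 4 on $\Lambda/2\Lambda$. This formula is multiplicative under orthogonal sums and holds for $\la\pm1\ra$. It follows for $\Lambda$, since $\Lambda\oplus\la1\ra\oplus\la-1\ra$ is diagonalizable.
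\end{proof}

\subsection{The effect of the monodromy.}
For $e\in H$ put $a_e=\lambda(\gamma e,e)\in H^1(B;\Z_2)$. Since $g_{ij}$ is an isometry, the form $\lambda(\gamma_{ij}e,e')$ is symmetric mod 2. So $a_e$ is linear in $e$. Define a linear map $\theta:H^1(B;\Z_2)\to H^k(B;\Z_2)$ by
\[\la\theta(a)\,u,[B]\ra=\la a\,\Sq^{k-1}u,[B]\ra\qquad(u\in H^k(B;\Z_2)).\]
For a basis $\{e_i\}$ of $H$ with $\lambda$-dual basis $\{e_i^*\}$, put
\[\Theta=\sum_i\theta(a_{e_i})\otimes e_i^*\in\VV.\]

\begin{lemma}\label{l:shift}
We have $\PP_\gamma(x)=\PP_0(x)+2\,x\cdot\Theta$ for all $x\in\VV$. Consequently
\[\sigma(B;H)\equiv\sigma(B)\sigma(H)-2\PP_0(\Theta)\pmod8,\]
where $\sigma(H)=0$ for $k$ odd.
\end{lemma}

\begin{proof}
The difference $\PP_\gamma-\PP_0$ is additive, so it suffices to consider $x=u\otimes e$ with $u$ a mod 2 cocycle. Put $a=a_e$. Steenrod's formula for $\cup_1$ gives
\[(a\cup_1u)(0,\dots,k)=a(0,k)\,u(0,\dots,k).\]
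The formulae for $\cup_\gamma$ and $\delta_\gamma$ therefore show that
\[\PP_\gamma(x)-\PP_0(x)=2\la(a\cup_1u)\cup u+u\cup_1(a\cup u),[B]\ra.\]
Mod 2, $u\cup_1(a\cup u)$ differs from $(a\cup u)\cup_1u$ by the coboundary of $u\cup_2(a\cup u)$. The Hirsch formula is
\[(a\cup u)\cup_1u=(a\cup_1u)\cup u+a\cup(u\cup_1u).\]
So the difference equals $2\la a\,\Sq^{k-1}u,[B]\ra=2\,x\cdot\Theta$.

It follows that $\PP_\gamma(x)=\PP_0(x+\Theta)-\PP_0(\Theta)$. The congruence is obtained by applying Lemma \ref{l:morita} to $\PP_\gamma$ and to $\PP_0$.
\end{proof}

Theorem \ref{t:kt} is now reduced to showing that $\PP_0(\Theta)=0$.

\subsection{Symmetric coefficients.}
Let $k$ be even. Then $\PP_0(u\otimes e)=\lambda(e,e)\PP(u)$, where $\PP$ is the ordinary Pontryagin square of $B$.

Given $a\in H^1(B;\Z_2)$, let $\Z^a$ be the corresponding rank one local system. It is known that
\begin{equation}\label{e:double}
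\sigma(B;\Z^a)\equiv\sigma(B)\pmod8
\end{equation}
(Weiss \cite{weiss}), and we recall a short argument. Let $\widetilde B$ be the double cover classified by $a$, with covering involution $\iota$. The form $x\cdot\iota^*x'$ on $H^k(\widetilde B;\Z)/\mathrm{torsion}$ is symmetric and unimodular, with signature $\sigma(B)-\sigma(B;\Z^a)$. The map $b\mapsto(b,\iota b)$ from $\widetilde B$ to $\widetilde B\times\widetilde B$ is equivariant, and the mod 2 class $x\times x$ extends to the homotopy quotient of $\widetilde B\times\widetilde B$ by the interchange. So $x\cup\iota^*x$ mod 2 is pulled back from $B$, and it vanishes on $[\widetilde B]$. The form is thus even, and its signature is divisible by 8.

Lemma \ref{l:shift} for $H=\Z^a$, together with \eqref{e:double}, shows that $\PP(\theta(a))=0$ for every $a$. Applying this to $a$, $a'$ and $a+a'$ gives $\la\theta(a)\theta(a'),[B]\ra=0$. For general $H$ it follows that
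\begin{align*}
\PP_0(\Theta)={}&\sum_i\lambda(e_i^*,e_i^*)\,\PP(\theta(a_{e_i}))\\
&+2\sum_{i<j}\lambda(e_i^*,e_j^*)\,\la\theta(a_{e_i})\theta(a_{e_j}),[B]\ra=0.
\end{align*}

\subsection{Skew-symmetric coefficients.}
Let $k$ be odd. Then $\PP_0(u\otimes e)=0$, because $\lambda(e,e)=0$. For $k>1$ we have $\Sq^1\Sq^{k-2}=0$, so
\[\Sq^{k-1}(au)=a\,\Sq^{k-1}u+\Sq^1(a\,\Sq^{k-2}u).\]
The last term vanishes since $B$ is oriented. Hence $\theta(a)=a\,v_{k-1}(B)$, and this also holds for $k=1$. In a symplectic basis $\{e_i,f_i\}$ we obtain
\[\PP_0(\Theta)=2\Big\la v_{k-1}^2\sum_ia_{f_i}a_{e_i},[B]\Big\ra.\]
The following lemma therefore completes the proof of Theorem \ref{t:kt}.

\begin{lemma}
$\sum_ia_{f_i}a_{e_i}=0\in H^2(B;\Z_2)$.
\end{lemma}

\begin{proof}
Write the transport along an edge in block form as
\[g=\begin{pmatrix}p&2q\\2r&s\end{pmatrix},\qquad p\equiv1\pmod2.\]
The matrices $q$ and $r$ are symmetric mod 2, and their diagonal entries represent the classes $a_{f_i}$ and $a_{e_i}$. On a 2-simplex $p_{02}=p_{01}p_{12}+4q_{01}r_{12}$, so
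\[\det p_{02}\equiv\det p_{01}\,\det p_{12}\,\big(1+4\,\tr(q_{01}r_{12})\big)\pmod8.\]
By symmetry, $\tr(q_{01}r_{12})\equiv\sum_i(q_{01})_{ii}(r_{12})_{ii}$ mod 2. This is the value of $\sum_ia_{f_i}\cup a_{e_i}$ on the simplex.

Let $\kappa:(\Z_8)^\times\to\Z_2$ be the homomorphism with kernel $\{\pm1\}$, so that $\kappa(5)=1$. Then $\sum_ia_{f_i}\cup a_{e_i}$ is the coboundary of the 1-cochain $\kappa(\det p)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bm} G.~Brumfiel and J.~Morgan, \emph{Homotopy theoretic consequences of N.~Levitt's obstruction theory to transversality for spherical fibrations}, Pacific J. Math. \textbf{67} (1976), 1--100.

\bibitem{ft} M.~Farber and V.~Turaev, \emph{Poincar\'e-Reidemeister metric, Euler structures, and torsion}, J. Reine Angew. Math. \textbf{520} (2000), 195--225.

\bibitem{fls} F.~T.~Farrell, W.~L\"uck and W.~Steimle, \emph{Obstructions to fibering a manifold}, arXiv:0901.1250.

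\bibitem{fq} M.~Freedman and F.~Quinn, \emph{Topology of 4-manifolds}, Princeton University Press, 1990.

\bibitem{halperin} S.~Halperin and D.~Toledo, \emph{Stiefel-Whitney homology classes}, Ann. of Math. \textbf{96} (1972), 511--525.

\bibitem{hkr} I.~Hambleton, A.~Korzeniewski and A.~Ranicki, \emph{The signature of a fibre bundle is multiplicative mod 4}, Geom. Topol. \textbf{11} (2007), 251--314.

\bibitem{ht} I.~Hambleton and L.~Taylor, \emph{A guide to the calculation of the surgery obstruction groups for finite groups}, Surveys on surgery theory, Vol.~1, Ann. of Math. Stud. \textbf{145} (2000), 225--274.

\bibitem{ak} A.~Korzeniewski, \emph{Absolute Whitehead torsion}, arXiv:math/0502349.

\bibitem{akthesis} A.~Korzeniewski, \emph{On the signature of fibre bundles and absolute Whitehead torsion}, Ph.D. thesis, University of Edinburgh, 2005.

\bibitem{massey} W.~S.~Massey, \emph{On the Stiefel-Whitney classes of a manifold II}, Proc. Amer. Math. Soc. \textbf{13} (1962), 938--942.

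\bibitem{meyer} W.~Meyer, \emph{Die Signatur von lokalen Koeffizientensystemen und Faserb\"undeln}, Bonner Math. Schriften \textbf{53} (1972).

\bibitem{ms} J.~Morgan and D.~Sullivan, \emph{The transversality characteristic class and linking cycles in surgery theory}, Ann. of Math. \textbf{99} (1974), 463--544.

\bibitem{morita} S.~Morita, \emph{On the Pontrjagin square and the signature}, J. Fac. Sci. Univ. Tokyo Sect. IA \textbf{18} (1971), 405--414.

\bibitem{rw} O.~Randal-Williams, \emph{The family signature theorem}, arXiv:2204.11696.

\bibitem{ranicki} A.~Ranicki, \emph{The algebraic theory of surgery II}, Proc. London Math. Soc. \textbf{40} (1980), 193--283.

\bibitem{rovithesis} C.~Rovi, \emph{The signature modulo 8 of fibre bundles}, Ph.D. thesis, University of Edinburgh, 2015, arXiv:1507.08328.

\bibitem{rovi} C.~Rovi, \emph{The non-multiplicativity of the signature modulo 8 of a fibre bundle is an Arf--Kervaire invariant}, arXiv:1609.01365.

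\bibitem{weiss} M.~Weiss, \emph{Visible $L$-theory}, Forum Math. \textbf{4} (1992), 465--498.

\end{thebibliography}

\end{document}
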